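\documentclass{amsart}

\usepackage[vcentermath]{youngtab}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ps}{\mathbf{s}}
\newcommand{\ph}{\mathbf{h}}
\newcommand{\pe}{\mathbf{e}}
\newcommand{\pH}{\mathbf{H}}
\newcommand{\pE}{\mathbf{E}}
\newcommand{\pG}{\mathbf{G}}
\newcommand{\pg}{\mathbf{g}}
\newcommand{\pu}{\mathbf{u}}
\newcommand{\Ca}{1,2}
\newcommand{\Cb}{2,3}
\newcommand{\Cc}{2,4}

\title[Expansions in $K$-theoretic bases]{A short proof of the
Bandlow--Morse expansions in $K$-theoretic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

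\begin{document}

\begin{abstract}
Bandlow and Morse showed how to convert any tableau formula for the
Schur coefficients of a symmetric function into formulas for its
coefficients in the Grothendieck basis $\{G_\lambda\}$ and in the dual
basis $\{g_\lambda\}$.  We give a short proof of their theorem.  The
reading words of set-valued tableaux and of reverse plane partitions
are characterized by bounds on their weakly increasing subsequences,
after which only Schensted's theorem and the Pieri rule are needed.
The duality of the two bases is proved along the way.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Passing from the cohomology of a Grassmannian to its $K$-theory
replaces the Schur functions by inhomogeneous series $G_\lambda$.
These are the stable limits, studied by Fomin and Kirillov
\cite{FK94}, of certain Grothendieck polynomials of Lascoux and
Sch\"utzenberger \cite{LS82}.  Buch \cite{Buc02} identified
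$G_\lambda$ as a signed generating function for set-valued tableaux,
and Lam and Pylyavskyy \cite{LP07} showed that the dual basis
$\{g_\lambda\}$ enumerates reverse plane partitions.

Many symmetric functions, among them the Hall--Littlewood polynomials
and the Stanley symmetric functions, come with a \emph{tableaux Schur
expansion}
\begin{equation} \label{eq:f}
  f_\alpha=\sum_{T\in\bT(\alpha)} wt_\alpha(T)\, s_{sh(T)}\,,
\end{equation}
where $\bT(\alpha)$ is a set of semistandard tableaux and $wt_\alpha$
is a weight on it.  Bandlow and Morse \cite{BM12} discovered that such
a formula can always be transported to both $K$-theoretic bases.  One
replaces $\bT(\alpha)$ by the reverse plane partitions, or by the
set-valued tableaux, whose reading words insert to a member of
$\bT(\alpha)$.  Their result is Theorem~\ref{Thm:main} below; see
\cite{PPPS,Kun26} for later applications.

Two proofs appear in \cite{BM12}.  The first is a sign-reversing
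involution that runs row insertion on a set-valued tableau in step
with jeu de taquin on a reverse plane partition.  The second combines
Lenart's Schur expansions \cite{Len00} with two bijections built from
the same moves.  The crystals of \cite{Gal17,MPS21,GKL25} offer a
third route.  In each case one defines operations on the fillings and
must then control their effect on reading words.

The proof in this paper never modifies a filling.  Instead, we
determine which words are reading words.  In both cases the answer is
a bound on the lengths of weakly increasing subsequences, and by
Schensted's theorem such a bound is a condition on the \emph{shape} of
an insertion tableau.  The number of fillings of shape $\lambda$ that
insert to $T$ therefore depends on $T$ only through its shape, which
is the heart of the theorem.  We quote only two textbook facts about
row insertion.  In particular, the theorem of Lam and Pylyavskyy,
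which is an input in \cite{BM12}, is here a by-product.

Notation is fixed in section~\ref{sec:definitions}.  In
section~\ref{sec:main} we state the theorem and reduce it to two
properties, which are proved in sections~\ref{sec:recursions}
and~\ref{sec:duality}.  Section~\ref{sec:related} discusses the
earlier work closest to ours, including that of Yeliussizov and Iwao,
whose ideas we adapt.

\section{Definitions and notation} \label{sec:definitions}

\subsection{Symmetric functions and words}

Diagrams are drawn with row $1$ at the bottom, and \emph{tableau}
means semistandard tableau.  For a partition $\lambda$ we write
$\bar\lambda=(\lambda_2,\lambda_3,\dots)$, so that
$\lambda=(\lambda_1,\bar\lambda)$; the empty partition has
$\lambda_1=0$.  Let $\Lambda$ be the ring of symmetric functions and
$\widehat\Lambda$ its completion by degree.  The Hall pairing
$\widehat\Lambda\times\Lambda\to\mathbb Z$ is given by
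$\langle s_\lambda,s_\mu\rangle=\delta_{\lambda\mu}$.

A word $w$ in the positive integers has length $|w|$ and row insertion
tableau $RSK(w)$, and $\mathbf x^w$ is the product of the variables
indexed by its letters.  We write $L(w)$ for the greatest length of a
weakly increasing subsequence of $w$.

We work in the completed plactic algebra $\cP$ \cite{LS81},
\cite[Ch.~2]{Ful97}.  Its elements are the possibly infinite integer
combinations of tableaux, a word $w$ stands for the tableau $RSK(w)$,
and multiplication is induced by concatenation.  The \emph{commutative
image} $w\mapsto\mathbf x^w$ is a ring homomorphism, and we indicate
it by passing from bold to ordinary type.

Let $\ps_\mu\in\cP$ be the sum of all tableaux of shape $\mu$.  Then
$\ph_m=\ps_{(m)}$ is the sum of the weakly increasing words of length
$m$, and $\pe_m=\ps_{(1^m)}$ is the sum of the strictly decreasing
ones.  Put
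\[
  \pH=\sum_{m\ge0}\ph_m\,,\qquad \pE=\sum_{m\ge0}(-1)^m\pe_m\,.
\]
Their images $H=\prod_i(1-x_i)^{-1}$ and $E=\prod_i(1-x_i)$ satisfy
$EH=1$.  The two facts we quote are the following.
\begin{itemize}
\item \emph{Schensted's theorem} \cite{Sch61}, \cite[\S3.1]{Ful97}:
  the tableau $RSK(w)$ has exactly $L(w)$ columns.
\item \emph{The Pieri rule} \cite[\S2.2]{Ful97}: $\ps_\nu\ph_m$
  (resp.\ $\ps_\nu\pe_m$) is the sum of the $\ps_\mu$ for which
  $\mu/\nu$ is a horizontal (resp.\ vertical) strip of $m$ cells.
\end{itemize}

\begin{Def}
Let $\cU\subset\cP$ be the set of possibly infinite sums
$\sum_\mu c_\mu\ps_\mu$.  Let $\pi_m:\cP\to\cP$ be the linear map that
deletes every tableau with more than $m$ columns.
\end{Def}

By Schensted's theorem, applying $\pi_m$ to a sum of words keeps
exactly the words with $L(w)\le m$.  Also, $\pi_m$ keeps $\ps_\mu$
when $\mu_1\le m$ and deletes it otherwise.  We use the same symbol
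for the corresponding map on $\widehat\Lambda$.

\subsection{$G$- and $g$-functions}

The reading words below are those of \cite{BM12}.

\begin{Def}
A \emph{set-valued tableau} $S\in SVT(\lambda)$ assigns a finite
nonempty set of positive integers to each cell of $\lambda$, so that
every choice of one letter per cell is a tableau.  Let
$\varepsilon(S)$ be the number of letters that are not minimal in
their cell.  The word $w(S)$ is read row by row from the top.  Each
row contributes its non-minimal letters, from right to left and in
decreasing order within a cell, followed by its cell minima from left
to right.
\end{Def}

\begin{Def}
A \emph{reverse plane partition} $R\in RPP(\lambda)$ assigns a
positive integer to each cell of $\lambda$, weakly increasing along
rows and up columns.  An entry is \emph{circled} unless it equals the
entry directly below it.  If $r_i$ lists the circled entries of row
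$i$ from left to right, we call $(r_1,\dots,r_k)$ the \emph{circled
rows} of $R$ and set $w(R)=r_k\cdots r_1$.
\end{Def}

\begin{Ex}
The fillings
\[
  S={\Yboxdim{20pt}\young(\Cb3,1\Ca\Cc)}
  \qquad\text{and}\qquad
  R=\young(22,123,113)
\]
have $w(S)=3\cdot23\cdot42\cdot112$, $\varepsilon(S)=3$ and
$w(R)=2\cdot2\cdot113$.
\end{Ex}

\begin{Def} \label{Def:Gg}
Define elements of $\cP$ by
\[
  \pG_\lambda=\sum_{S\in SVT(\lambda)}(-1)^{\varepsilon(S)}\,w(S)\,,
  \qquad
  \pg_\lambda=\sum_{R\in RPP(\lambda)}w(R)\,,
\]
and let $G_\lambda$ and $g_\lambda$ be their commutative images.
\end{Def}

These are the generating functions of \cite{Buc02} and \cite{LP07}.
The fillings whose words have length $|\lambda|$ are the ordinary
tableaux, so $G_\lambda-s_\lambda$ has only terms of degree above
$|\lambda|$, and $g_\lambda-s_\lambda$ has only terms of degree below
$|\lambda|$.  In \cite{BM12}, $\{g_\lambda\}$ is defined as the basis
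dual to $\{G_\lambda\}$.  Proposition~\ref{Prop:dual} shows that the
two definitions agree.

\section{The $K$-theoretic expansions} \label{sec:main}

Given $\bT(\alpha)$, let $\bR(\alpha)$ (resp.\ $\bS(\alpha)$) consist
of the reverse plane partitions (resp.\ set-valued tableaux) $X$, of
any shape, with $RSK(w(X))\in\bT(\alpha)$.  For such $X$, put
$wt_\alpha(X)=wt_\alpha(RSK(w(X)))$.

\begin{Thm}[Bandlow--Morse] \label{Thm:main}
If $f_\alpha$ is given by \eqref{eq:f}, then
\[
  f_\alpha=\sum_{R\in\bR(\alpha)}wt_\alpha(R)\,G_{sh(R)}
  =\sum_{S\in\bS(\alpha)}wt_\alpha(S)\,(-1)^{\varepsilon(S)}\,g_{sh(S)}\,.
\]
\end{Thm}

\begin{proof}
Corollary~\ref{Cor:U} and Proposition~\ref{Prop:dual} will show that,
for all $\lambda$ and $\mu$,
\begin{enumerate}
\item[(A)] $\pG_\lambda$ and $\pg_\lambda$ lie in $\cU$, so that
  $G_\lambda\in\widehat\Lambda$ and $g_\lambda\in\Lambda$;
\item[(B)] $\langle G_\lambda,g_\mu\rangle=\delta_{\lambda\mu}$.
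\end{enumerate}
Fix a tableau $T$ of shape $\mu$.  By (A), the coefficient of $T$ in
$\pg_\lambda$ is $\langle s_\mu,g_\lambda\rangle$, and its coefficient
in $\pG_\lambda$ is $\langle G_\lambda,s_\mu\rangle$.  By
triangularity $s_\mu$ can be expanded in either family, and (B)
identifies the coefficients:
\begin{align*}
  s_\mu&=\sum_\lambda\langle s_\mu,g_\lambda\rangle\,G_\lambda
        =\sum_{R\,:\,RSK(w(R))=T}G_{sh(R)}\,,\\
  s_\mu&=\sum_\lambda\langle G_\lambda,s_\mu\rangle\,g_\lambda
        =\sum_{S\,:\,RSK(w(S))=T}(-1)^{\varepsilon(S)}g_{sh(S)}\,.
\end{align*}
Multiply by $wt_\alpha(T)$ and sum over $T\in\bT(\alpha)$.
\end{proof}

\section{The recursions} \label{sec:recursions}

We begin with set-valued tableaux.  For $S$ of nonempty shape, let
$S'$ consist of the rows above row $1$, let $a$ be the word of cell
minima in row $1$, and let $d$ be the word of the other letters of row
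$1$, in reading order.  Thus $w(S)=w(S')\,d\,a$.  The word $d$ is
strictly decreasing, because a non-minimal letter exceeds every letter
in the cells to its left.

\begin{Lem} \label{Lem:S}
Let $m=\lambda_1>0$.  The map $S\mapsto(S',d,a)$ is a bijection from
$SVT(\lambda)$ to the set of triples in which $S'\in
SVT(\bar\lambda)$, $d$ is strictly decreasing, $a$ is weakly
increasing of length $m$, and $L(w(S')\,d\,a)\le m$.
\end{Lem}

\begin{proof}
Suppose that $x$ precedes $y$ in $w(S)$ and that the column of $y$ is
weakly left of the column of $x$.  Then either $y$ lies in a lower
row, or the two letters share a row and $x$ is non-minimal.  In both
cases $y<x$.  A weakly increasing subsequence of $w(S)$ therefore
moves strictly to the right at each step, and $L(w(S))\le m$.

Conversely, take a triple as in the statement and put
$a_{m+1}=\infty$.  Every letter $x$ of $d$ exceeds $a_1$, as otherwise
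$xa$ would be a weakly increasing subsequence of length $m+1$.  So
there is exactly one cell of row $1$ in which $x$ can be placed, namely
the cell $j$ with $a_j<x\le a_{j+1}$.  This produces a set-valued row
with word $da$, and it remains to check that $S'$ fits on top of it.
Let $b_1\le b_2\le\cdots$ be the cell minima in the lowest row of
$S'$.  If $b_j\le x$ for a letter $x$ in cell $j$ of row $1$, then
$b_1\cdots b_j\,x\,a_{j+1}\cdots a_m$ is a weakly increasing
subsequence of length $m+1$, which is excluded.
\end{proof}

Reverse plane partitions need one such bound for each row.

\begin{Def}
A tuple $r=(r_1,\dots,r_k)$ of weakly increasing words is
\emph{bounded} by $\lambda=(\lambda_1,\dots,\lambda_k)$ if
$L(r_k\cdots r_i)\le\lambda_i$ for every $i$.
\end{Def}

\begin{Lem} \label{Lem:R}
Let $\lambda=(\lambda_1,\dots,\lambda_k)$ be a partition, with zero
parts allowed.  A $k$-tuple $r$ of weakly increasing words is the
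tuple of circled rows of some $R\in RPP(\lambda)$ if and only if $r$
is bounded by $\lambda$ and $|r_1|=\lambda_1$.  In that case $R$ is
unique.
\end{Lem}

\begin{proof}
If all the words are empty, both conditions say that $\lambda$ is
empty.  Otherwise we use induction on the largest letter $n$ of $r$.
Write $r_i$ as a word $r_i'$ in smaller letters followed by $c_i$
copies of $n$.

A reverse plane partition $R$ with circled rows $r$ has largest entry
$n$.  It thus consists of some $R'$ with entries less than $n$, of a
shape $\kappa\subseteq\lambda$, together with an $n$ in each cell of
$\lambda/\kappa$.  With $\kappa_0=\infty$, row $i$ of such a filling
has $\min(\lambda_i,\kappa_{i-1})-\kappa_i$ circled $n$'s.  Hence the
filling has circled rows $r$ exactly when $R'$ has circled rows $r'$
and $\kappa_i=\min(\lambda_i,\kappa_{i-1})-c_i$ for all $i$.  These
equations have the unique solution
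\[
  \kappa_i=\min_{j\le i}\,\bigl(\lambda_j-(c_j+\dots+c_i)\bigr)\,,
\]
which is weakly decreasing and satisfies $\kappa_i\le\lambda_i$.

On the other hand, a weakly increasing subsequence of $r_k\cdots r_j$
takes letters from $r'_k\cdots r'_i$ and then $n$'s from $r_i\cdots
r_j$, for some $i\ge j$.  Therefore
\[
  L(r_k\cdots r_j)=\max_{i\ge j}\,
  \bigl(L(r'_k\cdots r'_i)+c_j+\dots+c_i\bigr)\,.
\]
Comparing the two displays, $r$ is bounded by $\lambda$ if and only if
$L(r'_k\cdots r'_i)\le\kappa_i$ for all $i$.  Also $|r_1|=\lambda_1$
if and only if $|r'_1|=\kappa_1$.  If some $\kappa_i$ is negative,
then $R$ does not exist and $r$ is not bounded by $\lambda$.
Otherwise $\kappa$ is a partition inside $\lambda$, and the lemma for
$(r,\lambda)$ follows from the lemma for $(r',\kappa)$.
\end{proof}

Let $\pu_\lambda\in\cP$ be the sum of the words $r_k\cdots r_1$ over
all tuples bounded by $\lambda$.  For the empty partition,
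$\pG_\emptyset=\pg_\emptyset=\pu_\emptyset=1$.

\begin{Prop} \label{Prop:rec}
For any partition $\lambda$, with $m=\lambda_1$,
\begin{equation} \label{eq:rec}
  \pG_\lambda=\pi_m(\pG_{\bar\lambda}\,\pE\,\ph_m)\,,\qquad
  \pg_\lambda=\pi_m(\pu_{\bar\lambda}\,\ph_m)\,,\qquad
  \pu_\lambda=\pi_m(\pu_{\bar\lambda}\,\pH)\,.
\end{equation}
\end{Prop}

\begin{proof}
When $\lambda$ is empty, each identity reads $1=1$.  Otherwise the
first restates Lemma~\ref{Lem:S}, since
$\varepsilon(S)=\varepsilon(S')+|d|$.  A tuple $r$ is bounded by
$\lambda$ exactly when $(r_2,\dots,r_k)$ is bounded by $\bar\lambda$
and $L(r_k\cdots r_1)\le m$.  This is the third identity.  By
Lemma~\ref{Lem:R}, adding the requirement $|r_1|=m$ gives the second.
\end{proof}

\begin{Cor} \label{Cor:U}
The elements $\pG_\lambda$, $\pg_\lambda$ and $\pu_\lambda$ lie in
$\cU$.
\end{Cor}

\begin{proof}
The set $\cU$ contains $1$ and is stable under $\pi_m$.  By the Pieri
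rule it is also stable under right multiplication by $\ph_m$, $\pH$
and $\pE$.  Now use \eqref{eq:rec} and induction on the number of
rows.
\end{proof}

\begin{Ex}
We have $\pu_{(2)}=1+\ps_{(1)}+\ps_{(2)}$, and so
$\pg_{(2,2)}=\ps_{(2)}+\ps_{(2,1)}+\ps_{(2,2)}$.  Each tableau of one
of these three shapes is thus the insertion tableau of exactly one
reverse plane partition of shape $(2,2)$.
\end{Ex}

\section{Duality} \label{sec:duality}

Property (B) is the theorem of Lam and Pylyavskyy.  It follows from
the commutative image of \eqref{eq:rec} and the identity $EH=1$.

\begin{Prop} \label{Prop:dual}
For all partitions $\lambda$ and $\mu$,
$\langle G_\lambda,g_\mu\rangle=\delta_{\lambda\mu}$.
\end{Prop}

\begin{proof}
A horizontal strip of $m$ cells inside the first $m$ columns has one
cell in each of them.  So $\pi_m(s_\nu h_m)$ equals $s_{(m,\nu)}$ if
$\nu_1\le m$, and vanishes otherwise.  By \eqref{eq:rec}, $G_\lambda$
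arises from $G_{\bar\lambda}E$ by this operation with $m=\lambda_1$,
and $g_\mu$ arises from $u_{\bar\mu}$ with $m=\mu_1$.  Moreover,
$u_{\bar\mu}$ is a finite combination of $s_\nu$ with
$\nu_1\le\mu_2\le\mu_1$.  Hence
\begin{equation} \label{eq:peel}
  \langle G_\lambda,g_\mu\rangle
  =\delta_{\lambda_1\mu_1}\,
   \langle G_{\bar\lambda}E,\,u_{\bar\mu}\rangle\,.
\end{equation}
Next, for $\nu_1\le m$ and any $\rho$, the Pieri rule gives
\[
  \langle s_\rho,\,\pi_m(s_\nu H)\rangle
  =\langle s_\rho H,\,s_{(m,\nu)}\rangle\,,
\]
since each side is $1$ if
$m\ge\rho_1\ge\nu_1\ge\rho_2\ge\nu_2\ge\cdots$ and is $0$ otherwise.
By linearity and \eqref{eq:rec}, it follows that $\langle
f,u_\eta\rangle=\langle fH,g_\eta\rangle$ for every
$f\in\widehat\Lambda$ and every partition $\eta$.  Taking
$f=G_{\bar\lambda}E$ and $\eta=\bar\mu$ turns \eqref{eq:peel} into
\[
  \langle G_\lambda,g_\mu\rangle
  =\delta_{\lambda_1\mu_1}\,
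   \langle G_{\bar\lambda},g_{\bar\mu}\rangle\,.
\]
Repeat until both partitions are empty.
\end{proof}

This completes the proof of Theorem~\ref{Thm:main}.

\section{Related work} \label{sec:related}

Lemma~\ref{Lem:R} is modeled on Yeliussizov's bijection \cite{Yel20}
between plane partitions and integer matrices, under which the row
lengths become last passage times.  Motegi and Scrimshaw \cite{MS20}
showed that this bijection, followed by RSK, recovers the map of
\cite{LP07} from reverse plane partitions to pairs of a tableau and an
elegant filling.  Those papers record the opposite end of each run of
equal entries in a column.  The reading word of \cite{BM12} requires
the inequalities of Lemma~\ref{Lem:R} in place of their equalities.
For the opposite convention, Galashin \cite{Gal17} had already shown
that the recorded rows and the shape determine the filling.

The commutative images of \eqref{eq:rec} are a form of Iwao's
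free-fermion formulas \cite{Iwa20}, which build $G_\lambda$ and
$g_\lambda$ one row at a time.  His proof of duality also starts by
comparing first rows, and section~\ref{sec:duality} follows that plan.
His starting point is a determinant for $G_\lambda$ rather than a set
of fillings.  Hawkes \cite{Haw21} gives a proof of duality from the
fillings, using insertion, jeu de taquin and a cancellation among
pairs of flagged tableaux.

The method of showing that a sum of words lies in the span of the
$\ps_\mu$ goes back to Lascoux and Sch\"utzenberger \cite{LS81}; see
also \cite{FG98}, and \cite[\S5]{Buc02} for Grothendieck polynomials
in noncommuting variables.  For set-valued tableaux, statements like
(A) have been obtained from Buch's uncrowding algorithm
\cite{Buc02,BM12,JNS26} or from crystal operators \cite{MPS21,GKL25}.
We are not aware of an earlier appearance of Lemma~\ref{Lem:S} or of
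the plactic recursions \eqref{eq:rec}, which take the place of these
constructions here.

\end{document}
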